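\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

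\title[Weighted Lorentz estimates for nonlinear parabolic equations]
{Global weighted Lorentz estimates for nonlinear parabolic equations
in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy--Dirichlet problem for
$u_t-\di\ba(Du,x,t)=\di(|F|^{p-2}F)$ on a domain which is Reifenberg flat from
the outside. The nonlinearity is monotone, has small mean oscillation in $x$,
and is measurable in $t$. We prove that
$\|Du\|_{L^{q,r}_w}\le C\|F\|_{L^{q,r}_w}$ for all $1<p\le q<\infty$, all
$0<r\le\infty$ and all strong Muckenhoupt weights $w\in A_{q/p}$. The constant
does not depend on the length of the time interval. Both the subcritical range
$p\le 2n/(n+2)$ and the borderline $q=p$ are included, and the method also gives
mixed norm estimates. For this class of nonlinearities the condition $q\ge p$ is
sharp. When $p\ne2$, the strong weights cannot be replaced by the usual
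parabolic ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and $1<p<\infty$. Given a bounded open set $\Om\subset\R^n$, we
write $\Om_T=\Om\times(0,T)$ and study the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&u_t-\di\ba(Du,x,t)=\di(|F|^{p-2}F)&&\text{in }\Om_T,\\
&u=0&&\text{on }(\partial\Om\times(0,T))\cup(\Om\times\{0\}).
\end{aligned}\right.
\end{equation}
The field $\ba:\R^n\times\R^n\times\R\to\R^n$ is continuous in its first
argument and measurable in the others. For some $\Lambda\ge1$, all
$\xi,\eta\in\R^n$ and almost all $(x,t)$, we require
\begin{gather}
|\ba(\xi,x,t)|\le\Lambda|\xi|^{p-1},\qquad
\ip{\ba(\xi,x,t)}{\xi}\ge\Lambda^{-1}|\xi|^p,\label{a1}\\
\cD(\xi,\eta):=\ip{\ba(\xi,x,t)-\ba(\eta,x,t)}{\xi-\eta}\ge0.\label{a2}
\end{gather}
By a weak solution we mean a function
$u\in C([0,T];L^2(\Om))\cap L^p(0,T;W^{1,p}_0(\Om))$ with $u(0)=0$ which
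satisfies the equation in distributions. For $F\in L^p(\Om_T)$ there is exactly
one, by monotone operator theory in $W^{1,p}_0\cap L^2$ \cite[Chapter 2]{Li},
and $\|Du\|_{L^p}\le C\|F\|_{L^p}$. Calder\'on--Zygmund theory asks for which
other norms this inequality is true. The following results are the closest to
ours.

\begin{enumerate}[(a)]
\item For $p>\frac{2n}{n+2}$, local $L^q$ estimates are due to Acerbi and
Mingione \cite{AM}, local Lorentz estimates to Baroni \cite{Ba}, and global
$L^q$ estimates on Reifenberg domains to Byun, Ok and Ryu \cite{BOR}. In the same
range of $p$, Bui and Duong \cite{BD} treated differentiable, strongly monotone
nonlinearities which are only measurable in time. They obtained
\begin{equation}\label{old}
\|Du\|_{L^{q,r}(\Om_T)}\le C\big(\|F\|_{L^{q,r}(\Om_T)}+1\big)^d,
\qquad q>p,\quad 0<r\le\infty,
\end{equation}
where $d>1$ unless $p=2$. They left open the borderline $q=p$, $r\ne p$.

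\item Bul\'\i\v{c}ek, Byun, Kaplick\'y, Oh and Schwarzacher \cite{BBKOS} removed
the exponent $d$ from the leading term of the $L^q$ estimate for systems
asymptotic to the $p$-Laplacian, with $p>\frac{2n}{n+2}$. For
$p\le\frac{2n}{n+2}$, Chen, Nguyen and Zhao \cite{CNZ} proved $L^q$ estimates
for the $p$-Laplace system on $C^2$ domains when $q>n(2-p)/2$. In that range
local solutions may be unbounded even if $F=0$, and the local theory assumes
extra integrability of $u$; see \cite{DiB,BDGL}.

\item Weighted estimates for $q>p>\frac{2n}{n+2}$ were obtained by Byun and Ryu
\cite{BR}. Adimurthi and Byun \cite{AB} reached $q=p$, proving
\begin{equation}\label{oldw}
\int_{\Om_T}|Du|^qw\le C\Big(\int_{\Om_T}|F|^qw+1\Big)^{\vartheta},
\qquad q\ge p>\tfrac{2n}{n+2},\quad w\in A_{q/p}.
\end{equation}
They also proved unweighted $L^q$ estimates for $q$ slightly below $p$. They
remarked that these lead to Lorentz estimates, and that smaller $p$ could be
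treated for sufficiently integrable $u$. Their weights are defined through
cylinders of all shapes, and they asked whether a smaller family would suffice.
The elliptic counterparts are due to Adimurthi and Phuc \cite{AP1,AP2}.
\end{enumerate}

Our purpose is to prove a linear weighted estimate in the whole range
$1<p\le q<\infty$. We first describe the hypotheses. A \emph{cylinder} is any
product $B\times I$ of an open ball and a bounded open interval. Throughout,
$0<\delta\le\frac12$ and $R_0>0$.

\begin{defn}
The field $\ba$ is \emph{$(\delta,R_0)$-BMO in $x$} if, for every cylinder
$B\times I$ such that $B$ has radius at most $R_0$,
\[
\fint_{B\times I}\ \sup_{\xi\ne0}\ |\xi|^{1-p}
\Big|\ba(\xi,x,t)-\fint_B\ba(\xi,y,t)\,dy\Big|\,dx\,dt\le\delta .
\]
The set $\Om$ is \emph{$(\delta,R_0)$-flat from the outside} if for every
$x_0\in\partial\Om$ and $0<\rho\le R_0$ there is a unit vector $e$ with
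\[
\Om\cap B_\rho(x_0)\subset\{x:\ip{x-x_0}{e}>-\delta\rho\}.
\]
We call $(\ba,\Om)$ \emph{$(\delta,R_0)$-admissible} if both conditions hold
together with \eqref{a1} and \eqref{a2}. We put $d_\Om=\diam\Om/R_0$.
\end{defn}

\begin{rem}
The hypotheses of \cite{BD} imply admissibility. Convex domains are flat from the
outside, as are Reifenberg flat ones. For related classes of domains see
\cite{ABP}, and for elliptic estimates under weakened monotonicity see
\cite{KS}.
\end{rem}

\begin{defn}
Let $\cM f(z)=\sup_{P\ni z}\fint_P|f|$, where $P$ runs over all cylinders. A
weight $w>0$ on $\R^{n+1}$ is in $A_1$ if $\cM w\le[w]_{A_1}w$ almost
everywhere. For $1<a<\infty$ it is in $A_a$ if
$[w]_{A_a}=\sup_P(\fint_Pw)(\fint_Pw^{1-a'})^{a-1}<\infty$. We write
$w(E)=\int_Ew$ and
\[
\|f\|_{L^{q,r}_w(E)}
=\big\|\la\,w(E\cap\{|f|>\la\})^{1/q}\big\|_{L^r((0,\infty),d\la/\la)} .
\]
\end{defn}

\begin{thm}\label{main}
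Let $1<p\le q<\infty$, $0<r\le\infty$ and $w\in A_{q/p}$. There is
$\delta=\delta(n,p,q,\Lambda,[w]_{A_{q/p}})>0$ such that, if $(\ba,\Om)$ is
$(\delta,R_0)$-admissible and $F\in L^p(\Om_T)$, then the solution of \eqref{P}
satisfies
\begin{equation}\label{est}
\|Du\|_{L^{q,r}_w(\Om_T)}\le C\|F\|_{L^{q,r}_w(\Om_T)} .
\end{equation}
The constant $C$ depends on the same quantities as $\delta$ and on $r$ and
$d_\Om$, but not on $T$. If $w\in A_1$, then \eqref{est} also holds for
$p-\beta<q<p$, with the $\delta$ of the case $q=p$ and some
$\beta=\beta(n,p,\Lambda,[w]_{A_1},d_\Om)>0$.
\end{thm}

For $q>p$ the theorem is a consequence of a more general statement.

\begin{thm}\label{lattice}
Let $1<p<\infty$. Let $Y$ be a Banach lattice of measurable functions on
$\R^{n+1}$ on which $\cM$ is bounded, and set
$\|f\|_X=\sup\{\int|fg|:\|g\|_Y\le1\}$. There is $\delta>0$, depending only on
$n,p,\Lambda$ and a bound for $\|\cM\|_{Y\to Y}$, such that for
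$(\delta,R_0)$-admissible $(\ba,\Om)$ and $F\in L^p(\Om_T)$,
\[
\big\||Du|^p\chi_{\Om_T}\big\|_X\le C\big\||F|^p\chi_{\Om_T}\big\|_X .
\]
Here $C$ depends on the same quantities and on $d_\Om$. In particular, for
$p<q_1,q_2<\infty$ and $\delta$ small,
\[
\|Du\|_{L^{q_1}(0,T;L^{q_2}(\Om))}\le C\|F\|_{L^{q_1}(0,T;L^{q_2}(\Om))} .
\]
\end{thm}

The next result shows that two natural extensions of Theorem \ref{main} are
false.

\begin{thm}\label{sharp}
Let $\Om$ be any nonempty bounded open set and let $T>0$.
\begin{enumerate}[\rm(a)]
\item For every $0<q<p$ there is a field $\ba=\ba(\xi)$ satisfying \eqref{a1}
and \eqref{a2} for which the ratio
$\|Du\|_{L^q(\Om_T)}/\|F\|_{L^q(\Om_T)}$ is unbounded over $F\in L^\infty$.
\item Let $\ba(\xi)=|\xi|^{p-2}\xi$ with $p\ne2$, and let $q\ge p$. There is a
weight $w$ which satisfies the $A_1$ condition on all cylinders
$B_\rho(x)\times(t-\rho^2,t+\rho^2)$ and for which \eqref{est} fails with $r=q$.
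If $p>\frac{2n}{n+2}$, then \eqref{oldw} also fails for this weight, whatever
the value of $\vartheta$.
\end{enumerate}
\end{thm}

We outline the method. Everything is derived from the single inequality
\begin{equation}\label{A1}
\int|Du|^pw\le C\int|F|^pw,\qquad w\in A_1 .
\end{equation}
To prove it, we delete $F$ on a superlevel set of $w$. We then show that the
weighted energy of the new solution is concentrated where $w$ is small. For this
we need local estimates only in regions where $F=0$. In the subcritical range
there is no local sup bound on a single intrinsic cylinder. Instead we truncate
the solution far in the past, control the error by $L^1$ contraction, and lower
the supremum step by step along a chain of cylinders. The operator $\cM$ controls
all the averages needed for this.

Several ingredients are borrowed. The covering by intrinsic cylinders follows
\cite{CP,AM}, the use of compactness near a rough boundary follows \cite{BW}, and
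the extrapolation is that of Rubio de Francia \cite{GR}. Sup-convolutions are a
standard tool in the theory of viscosity solutions. At the borderline we use the
Lipschitz truncation of \cite{KL,DSSV}, with local corrections that restore the
equation, in the spirit of \cite{BDF,Sc}. Theorem \ref{sharp}(a) uses staircase
laminates as in \cite{AFS}. These were applied to the elliptic $p$-Laplacian in
\cite{CT,Sk}.

In comparison with the works listed above, the gains are the following.
\begin{enumerate}[(a)]
\item For $w=1$, estimate \eqref{old} holds with $d=1$, without the additive
constant, for every $p>1$, and at the borderline $q=p$ for every $r$.
\item Estimate \eqref{oldw} becomes linear. It extends to Lorentz spaces and to
$p\le\frac{2n}{n+2}$, with no further assumption on $u$. Linearity is what allows
extrapolation to mixed norms.
\item Theorem \ref{sharp}(b) answers the question of \cite{AB} in the negative
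for the standard parabolic cylinders.
\end{enumerate}
The proofs are for scalar equations. If $q<p$, or $q=p<r$, then \eqref{est} is an
a priori estimate, because $F\in L^p$ is assumed. We do not show that $\beta$ can
be chosen independently of $w$.

Section 2 contains the local estimates for homogeneous equations. Theorems
\ref{main} and \ref{lattice} are proved in Section 3, and Theorem \ref{sharp} in
Section 4. We use the following notation.
\begin{itemize}
\item $Q^\la_\rho(x,t)=B_\rho(x)\times(t-\la^{2-p}\rho^2,t+\la^{2-p}\rho^2)$,
$Q_\rho=Q^1_\rho$ and $kQ^\la_\rho=Q^\la_{k\rho}$. An omitted centre is the
origin.
\item Functions on $\Om$ are extended by zero. Integrals without a differential
are over space and time.
\item $s$ is the midpoint of the interval $(\max\{1,p-1\},p)$, and
$\Lambda'=\Lambda(1+\Lambda^{p'})$.
\item A constant is \emph{structural} if it depends only on $n,p,\Lambda$. All
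constants may depend on these three numbers.
\item Testing an equation with a function of the solution is understood through
Steklov averages.
\end{itemize}

\section{Interior and boundary estimates for homogeneous equations}

By \eqref{a1} and Young's inequality there is a structural $K\ge1$ with
\begin{equation}\label{K}
2|\xi|^p\le K^p\big(|\eta|^p+\cD(\xi,\eta)\big).
\end{equation}
In particular $\cD(\xi,\eta)\ge N^p$ whenever $|\xi|>KN$ and $|\eta|\le N$. The
intrinsic scaling
\begin{equation}\label{scale}
u\mapsto(\la\rho)^{-1}u(x_0+\rho x,\,t_0+\la^{2-p}\rho^2t)
\end{equation}
replaces $F$ by $F/\la$, $\ba(\xi)$ by $\la^{1-p}\ba(\la\xi)$ and $R_0$ by
$R_0/\rho$. It preserves $\Lambda$, $\delta$, $d_\Om$ and the family of all
cylinders. Flatness gives
\begin{equation}\label{cork}
B_\rho(x)\not\subset\Om\quad\Longrightarrow\quad
B_{2\rho}(x)\setminus\Om\text{ contains a ball of radius }c\rho,
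\end{equation}
with $c=\frac14$ when $\rho\le R_0$. For arbitrary $\rho$ this holds with
$c=c(d_\Om)$: use the scale $R_0$ if $\rho\le2\diam\Om$, the remaining case being
obvious.

We say that a nonnegative $\zeta\in L^\infty(I;L^2(B))\cap L^p(I;W^{1,p}(B))$
belongs to $DG(B\times I)$ if its truncations $\zeta_k=(\zeta-k)_+$, $k\ge0$,
satisfy
\begin{equation}\label{cacc}
\esssup_{t\in I'}\int_{B'}\zeta_k^2\eta^p\,dx+\int_{P}|D\zeta_k|^p\eta^p
\le C\int_P\big(\zeta_k^p|D\eta|^p+\zeta_k^2|\eta_t|\big)
\end{equation}
with a structural $C$. Here $P=B'\times I'\subset B\times I$ is any cylinder,
and $0\le\eta\le1$ is any smooth function vanishing near the parabolic boundary
of $P$. Suppose that
\begin{equation}\label{pair}
v_t=\di\sigma,\qquad |Dv|^p+|\sigma|^{p'}\le\Lambda'\ip{\sigma}{Dv}.
\end{equation}
This is the case for solutions with $F=0$ and $\sigma=\ba(Dv,x,t)$. Testing with
$\zeta_k\eta^p$ shows that $(\pm v-l)_+\in DG$ for every $l\in\R$. For $l\ge0$
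this remains true across a lateral boundary on which $v$ vanishes. We need two
forms of De Giorgi's lemma; compare \cite{DiB}.

\begin{lem}\label{DG}
Let $\zeta\in DG(B\times I)$.
\begin{enumerate}[\rm(a)]
\item If $\zeta\le M$ on
$P=B_\rho(x_0)\times(t_0-M^{2-p}\rho^p,t_0)\subset B\times I$, then
\[
\zeta\le CM\Big(\frac{|P\cap\{\zeta>0\}|}{|P|}\Big)^{\frac1{n+2}}
\quad\text{on }B_{\rho/2}(x_0)\times(t_0-\tfrac12M^{2-p}\rho^p,t_0).
\]
\item If $\zeta=0$ for $t<t_1$, where $t_1\in I$, then $\zeta$ is bounded on
$B'\times I$ for each $B'\Subset B$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the parabolic Sobolev inequality to $\zeta_k\eta^{\max\{1,p/2\}}$. It bounds
$\int_{\{\eta=1\}}\zeta_k^{p(n+2)/n}$ by a constant times the right side of
\eqref{cacc} raised to the power $1+p/n$. We use the levels $k_j=k(1-2^{-j})$
and nested cylinders $P_j$ with gaps comparable to $2^{-j}$.

For (a), rescale to $\rho=M=1$. The numbers $y_j=|P_j\cap\{\zeta>k_j\}|$ satisfy
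$y_{j+1}\le C^{j+1}k^{-p(n+2)/n}y_j^{1+p/n}$. Hence $y_j\to0$ if
$y_0\le ck^{n+2}$.

For (b), shrink only in space. Since $\zeta$ vanishes initially, $\eta$ may be
taken independent of $t$. Then $y_j=\int_{P_j}\zeta_{k_j}^p$ satisfies
$y_{j+1}\le C^{j+1}k^{-2p/n}y_j^{1+p/n}$, so $y_j\to0$ for large $k$.
\end{proof}

The following class contains the limits of our equations as $\delta\to0$.

\begin{defn}
Let $v$ be bounded, $Dv\in L^p$ and $\sigma\in L^{p'}$ on $U\times I$. We call
$(v,\sigma)$ a \emph{monotone pair} if \eqref{pair} holds and for each
$\xi\in\R^n$ there is a measurable $b_\xi:I\to\R^n$ with
\begin{equation}\label{b}
|b_\xi|\le\Lambda|\xi|^{p-1},\qquad
\ip{\sigma-b_\xi(t)}{Dv-\xi}\ge0\quad\text{a.e. in }U\times I .
\end{equation}
\end{defn}

The class is invariant under rotations, under \eqref{scale}, and under
$(v,\sigma)\mapsto(-v,-\sigma)$. For almost every $t$ and almost all $x,y$,
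\begin{equation}\label{two}
\ip{\sigma(x,t)-\sigma(y,t)}{Dv(x,t)-Dv(y,t)}\ge0 .
\end{equation}
To see this, let rational vectors $\xi$ tend to the midpoint of the two
gradients in such a way that $b_\xi(t)$ converges, and add the two limiting
inequalities \eqref{b}.

\subsection{Interior estimates}

\begin{prop}\label{int}
Let $(v,\sigma)$ be a monotone pair in $Q_4$ with $|v|\le M$. Then
$\int_{Q_1}|Dv|^m\le C(m,M)$ for every integer $m\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1: envelopes.} For $L\ge8M+1$ and $(x,t)\in Q_3$ put
\[
v^L(x,t)=\esssup_{y\in B_4}\big(v(y,t)-L|x-y|\big),\qquad
v_L=-(-v)^L,\qquad g_L=v^L-v_L .
\]
Only points with $|y-x|\le\frac14$ matter. Both envelopes are $L$-Lipschitz in
$x$, and $-M\le v_L\le v\le v^L\le M$. Hence $|Dv|\le L$ almost everywhere on
$\{g_L=0\}$. We claim that
\begin{equation}\label{slope}
|Dv^L|=L\quad\text{a.e. on }\{v^L>v\}.
\end{equation}
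Let $z$ be a Lebesgue point of $v$ with respect to cylinders of radius $\rho$
and length $\rho^p$. Lemma \ref{DG}(a), applied to $(\pm(v-v(z))-\ep)_+$, shows
that $v(z)$ is the essential limit of $v$ at $z$; this is the argument of
\cite{Ku}. So $v$ agrees almost everywhere with an upper semicontinuous function
and with a lower semicontinuous one. By Fubini's theorem, for almost every
$(x,t)$ the essential limit of $v(\cdot,t)$ at $x$ is $v(x,t)$. If
$v^L(x,t)>v(x,t)$ at such a point, a maximizing sequence of Lebesgue points of
$v(\cdot,t)$ has a limit point $y\ne x$. Then $v^L(\cdot,t)$ grows at rate $L$
from $x$ towards $y$. This proves \eqref{slope}.

\emph{Step 2: regularized envelopes.} Fix $\psi\in C_c^\infty(B_1)$ with
$0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. With convolution in $x$, set
\[
\mathsf k(y)=\psi(y)e^{-L|y|/\ep},\qquad Z=\mathsf k*e^{v/\ep},\qquad
V=\ep\log Z,\qquad \mathsf E f=Z^{-1}\,\mathsf k*(fe^{v/\ep}).
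\]
At each point, $\mathsf E$ is an average with respect to a probability measure.
For small $\ep$ we have $Z\ge c(\ep/L)^ne^{-M/\ep}$ and
$|D\mathsf k|\le L\mathsf k/\ep+Ce^{-L/(2\ep)}\chi_{B_1}$. Therefore
$|V|\le M+1$ and $|DV|\le2L$. Also $V\to v^L$ almost everywhere as $\ep\to0$.

Put $S=\mathsf E\sigma$ and $\Gamma=\mathsf E\ip{\sigma}{Dv}-\ip{S}{DV}$. Since
$DV=\mathsf E(Dv)$, averaging \eqref{two} in both variables gives $\Gamma\ge0$.
The chain rule gives
$\partial_te^{v/\ep}=\ep^{-1}\di(e^{v/\ep}\sigma)
-\ep^{-2}e^{v/\ep}\ip{\sigma}{Dv}$, and hence
\begin{equation}\label{V}
V_t=\di S-\Gamma/\ep .
\end{equation}
All three terms are integrable functions, because $\mathsf k$ is Lipschitz. By
\eqref{pair} and Jensen's inequality,
\begin{equation}\label{S}
|DV|^p+|S|^{p'}\le\Lambda'\mathsf E\ip{\sigma}{Dv}
=\Lambda'(\ip{S}{DV}+\Gamma),\qquad\text{so}\qquad |S|^{p'}\le C(L^p+\Gamma).
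\end{equation}
Test \eqref{V} with $\eta^p$, where $0\le\eta\in C_c^\infty(Q_3)$. By \eqref{S}
and Young's inequality,
$\ep^{-1}\int\Gamma\eta^p\le C(\eta,L,M)+\int\Gamma\eta^p$. Thus $\Gamma\to0$ in
$L^1(Q_2)$.

\emph{Step 3: comparison of two slopes.} Let $J\ge2$. Let
$V,\mathsf E,S,\Gamma$ be as in Step 2, with $JL$ in place of $L$. Apply Step 2
also to $(-v,-\sigma)$ with slope $L$, and change signs. This gives $V'\to v_L$,
an average $\mathsf E'$, and $S'=\mathsf E'\sigma$, $\Gamma'\ge0$, such that
$DV'=\mathsf E'(Dv)$ and $V'_t=\di S'+\Gamma'/\ep$. Put $G=V-V'$. Averaging
\eqref{two} with $\mathsf E$ in one variable and $\mathsf E'$ in the other, we get
\[
0\le\cE:=(\mathsf E+\mathsf E')\ip{\sigma}{Dv}-\ip{S}{DV'}-\ip{S'}{DV}
=\ip{S-S'}{DG}+\Gamma+\Gamma' .
\]
From \eqref{S}, $|DV'|\le2L$ and Young's inequality we also have
$\cE\ge c|DV|^p-C(L^p+\Gamma')$. So there is a structural $C_1$, independent of
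$J$, with
\[
(|DG|^p-C_1L^p)_+\le C_1(\cE+\Gamma').
\]
Fix $J$ so that $(J-1)^p\ge C_1+1$. Let $1\le\rho<\rho'\le2$, and let
$\eta\in C_c^\infty(Q_{\rho'})$ be a cutoff equal to $1$ on $Q_\rho$. Testing
$G_t\le\di(S-S')$ with $G_+\eta$ gives
\[
\int(|DG_+|^p-C_1L^p)_+\eta
\le C\int\big(G_+^2|\eta_t|+G_+(|S|+|S'|)|D\eta|\big)+o(1)
\qquad(\ep\to0).
\]
The function $G_+$ converges boundedly to $g=v^{JL}-v_L$, and $0\le g\le g_L$.
The left side is convex in $DG_+$. Using \eqref{S} on the right, we obtain
\[
\int_{Q_\rho}(|Dg|^p-C_1L^p)_+\le CL^{p-1}|Q_{\rho'}\cap\{g_L>0\}| .
\]
By \eqref{slope}, $|Dg|\ge(J-1)L$ on $\{v^{JL}>v\}$, so the integrand is at
least $L^p$ there. The same argument for $-v$ handles $\{v_{JL}<v\}$. Hence
\[
|Q_\rho\cap\{g_{JL}>0\}|\le C(M,\rho,\rho')L^{-1}|Q_{\rho'}\cap\{g_L>0\}| .
\]
Applying this $m+1$ times gives $|Q_1\cap\{|Dv|>J^{m+1}L\}|\le CL^{-m-1}$, which
proves the proposition.
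\end{proof}

\subsection{Boundary estimates}

\begin{prop}\label{bdry}
Let $U\subset B_7$ be open and convex, and let $I=(-49,49)$. Let $(v,\sigma)$ be
a monotone pair in $U\times I$ with $|v|\le M$. Assume that the zero extension
of $v$ lies in $L^p(I;W^{1,p}(B_7))$. Then $\int_{Q_1}|Dv|^m\le C(m,M)$ for
every integer $m\ge1$.
\end{prop}

\begin{proof}
We first show that for $x_0\in\partial U\cap B_2$, $0<\ep\le\frac12$ and
$0<\rho\le2$,
\begin{equation}\label{growth}
|v|\le C(\ep,M)\rho^{1-\ep}\quad\text{on }B_\rho(x_0)\times(-4,4).
\end{equation}
Use coordinates in which $x_0=0$ and $U\subset\{x_n>0\}$. We work in the box
$|x'|<2$, $0<x_n<2$, $|t|<16$. For $L\ge M+1$, the function $f_L=(v-Lx_n)_+$
vanishes outside $U$ and for $x_n\ge M/L$. Put $b=b_{Le_n}$ and
$\cE=\ip{\sigma-b}{Dv-Le_n}\ge0$. By \eqref{pair} and Young's inequality,
\[
|Dv|^p+|\sigma-b|^{p'}\le C(\cE+L^p).
\]
Since $b$ does not depend on $x$, we have $v_t=\di(\sigma-b)$. Test this with
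$f_L\eta^p$, where $\eta=\eta(x',t)$ is a cutoff. Young's inequality and
$f_L\le M$ give
\[
\int_{\{f_L>0\}}\cE\eta^p\le C(M,\eta)L^{p-1}\int_{\supp\eta}f_L .
\]
For a structural $J>1$ we have $|Dv|\le CL^{1-p}\cE$ wherever $|Dv|>JL$.
Integrating $D_nf_{JL}$ from $x_n=0$ therefore gives
$f_{JL}\le CL^{1-p}\int_0^2\cE\chi_{\{f_L>0\}}\,dx_n$. As $f_{JL}$ vanishes for
$x_n\ge M/L$, it follows that
\[
\int f_{JL}\eta^p\le C(M,\eta)L^{-1}\int_{\supp\eta}f_L .
\]
Iterating with nested cutoffs, we get
$\int_{\{|x'|<1,\,|t|<9\}}f_L\le C(k,M)L^{-k}$ for every $k$.

It suffices to prove \eqref{growth} for small $\rho$. Take $L=\rho^{-\ep}$. On
$B_{2\rho}\times(-9,9)$, the function $\zeta=(v-3L\rho)_+$ is positive only where
$f_L>L\rho$. This set has measure at most $C(k,M)\rho^{\ep k-1}$. For large $k$,
Lemma \ref{DG}(a) gives $\zeta\le C\rho$ on $B_\rho\times(-4,4)$. The same applies
to $-v$, and \eqref{growth} follows.

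Return to the original coordinates. Let $\ep=1/(2m)$ and
$d=\min\{1,\dist(\cdot,\partial U)\}$. For $x\in U\cap B_1$ put $\rho=d(x)/4$ and
$\la=\rho^{-\ep}$. If $|t|<1$, then $Q^\la_{4\rho}(x,t)\subset U\times(-4,4)$, and
$|v|\le C\la\rho$ on this cylinder by \eqref{growth}. Proposition \ref{int} and
\eqref{scale} give $\fint_{Q^\la_\rho(x,t)}|Dv|^m\le C\rho^{-1/2}$. Summing in
time and using Vitali's lemma in space, we get
\[
\int_{Q_1}|Dv|^m\le C\int_Ud^{-1/2}\,dx .
\]
The last integral is at most $C(n)$, because $|U\cap\{d<\rho\}|\le C(n)\rho$ for
every convex $U\subset B_7$.
\end{proof}

\begin{lem}\label{comp}
Given an integer $m\ge1$ and $M>0$, there is $C_2$ with the following property.
For each $N\ge1$ there is $\delta=\delta(m,M,N)>0$ such that
\[
|Q_1\cap\{|Dh|>N\}|\le C_2N^{-m}
\]
whenever $(\ba,\Om)$ is $(\delta,20)$-admissible and $h$ is a weak solution of
$h_t=\di\ba(Dh,x,t)$ in $Q_8\cap(\Om\times\R)$ with $|h|\le M$ which vanishes on
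$\partial\Om\cap B_8$ in the Sobolev sense.
\end{lem}

\begin{proof}
Let $C_2=K^mC(m,M)+1$, with $C(m,M)$ from Proposition \ref{bdry}. Suppose that
for some $N$ there are counterexamples $\ba_j,\Om_j,h_j$ with $\delta_j\to0$. We
pass to subsequences freely, and write $I=(-49,49)$.

\emph{The domains.} The functions $\min\{1,\dist(\cdot,\R^n\setminus\Om_j)\}$ and
$\min\{1,\dist(\cdot,\Om_j)\}$ converge uniformly on $B_7$, say to $d$ and $d'$.
Put $U=B_7\cap\{d>0\}$ and $Z=B_7\cap\{d'=0\}\supset U$. Each point of
$Z\setminus U$ is a limit of points of $\partial\Om_j$. By flatness at radius
$20$, a hyperplane through this point has $Z$ on one side. So $Z\setminus U$ lies
in the boundary of the convex hull of $Z$ and is a null set. Moreover $U$ is
open and relatively closed in the interior of that hull. Hence $U$ is convex,
possibly empty.

\emph{The solutions.} Put $\sigma_j=\ba_j(Dh_j,x,t)$. By \eqref{cacc} we may
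assume that $h_j\rightharpoonup v$ in $L^p(I;W^{1,p}(B_7))$ and
$\sigma_j\rightharpoonup\sigma$ in $L^{p'}(Q_7)$. We may also assume that the
indicators of $\{|Dh_j|>N\}$ converge weakly$^*$ to some $\chi$. Both $v$ and
$\chi$ vanish almost everywhere outside $U\times I$, and $v_t=\di\sigma$ in
$U\times I$. By the Aubin--Lions lemma and boundedness, $h_j\to v$ in
$L^k_{\rm loc}(U\times I)$ for every finite $k$. For
$0\le\phi\in C_c^\infty(U\times I)$ it follows that
\[
\int\ip{\sigma_j}{Dh_j}\phi
=\int\big(\tfrac12h_j^2\phi_t-h_j\ip{\sigma_j}{D\phi}\big)
\longrightarrow\int\big(\tfrac12v^2\phi_t-v\ip{\sigma}{D\phi}\big)
=\int\ip{\sigma}{Dv}\phi .
\]
Weak lower semicontinuity now gives \eqref{pair}.

Fix $\xi$ and put $b_j(t)=\fint_{B_8}\ba_j(\xi,y,t)\,dy$. Then
$\ba_j(\xi,\cdot)-b_j\to0$ in $L^{p'}(Q_8)$. Along a further subsequence, $b_j$
converges weakly$^*$ to some $b_\xi$. Since
$\int\ip{b_j}{Dh_j}\phi=-\int h_j\ip{b_j}{D\phi}$, we conclude that
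\[
\int\cD_j(Dh_j,\xi)\phi\longrightarrow\int\ip{\sigma-b_\xi}{Dv-\xi}\phi .
\]
Thus $(v,\sigma)$ is a monotone pair. By \eqref{K} we also obtain, for
$|\xi|\le N/K$,
\[
(N/K)^p\chi\le\ip{\sigma-b_\xi}{Dv-\xi}\quad\text{a.e. in }U\times I .
\]
Letting rational $\xi$ tend to $Dv(x,t)$ shows that $\chi=0$ almost everywhere on
$\{|Dv|<N/K\}$. Proposition \ref{bdry} then gives
$\int_{Q_1}\chi\le(C_2-1)N^{-m}$, a contradiction.
\end{proof}

\section{The main results}

It is convenient to work on the whole time axis. A \emph{datum} is a field
$F\in L^p(\Om\times\R)$ which vanishes before some time. Its \emph{solution}
$u\in C(\R;L^2(\Om))\cap L^p(\R;W^{1,p}_0(\Om))$ vanishes before that time and
solves the equation on $\Om\times\R$. Extending $F$ by zero, we see that it is
enough to prove Theorems \ref{main} and \ref{lattice} in this setting.

We use the following standard facts on weights; see \cite[Chapter IV]{GR}. The
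constants depend only on $n$, $a$ and a bound for the characteristic of $w$.
\begin{enumerate}[(W1)]
\item If $w\in A_1$, then $w^{1+\kappa}\in A_1$ for some $\kappa>0$. Also, for some
$\gamma>0$, $w(E)\le C(|E|/|P|)^\gamma w(P)$ for all cylinders $P$ and all
$E\subset P$. For $k>0$ we have $[\min\{w,k\}]_{A_1}\le[w]_{A_1}$.
\item If $w\in A_a$ with $a>1$, then $w\in A_{a_0}$ for some $1<a_0<a$, and $\cM$
is bounded on $L^a(w)$ and on $L^{a'}(w^{1-a'})$. The classes $A_a$ increase with
$a\ge1$.
\end{enumerate}
They reduce to the one-parameter theory, since a dilation in time turns any
cylinder into a round one and $\cM$ is dominated by the composition of the maximal
operators in $x$ and in $t$.

\subsection{A density estimate}

\begin{prop}\label{dens}
For every integer $m\ge1$ there is $C_3=C_3(m)$ with the following property. For
each $N\ge K$ there are $\delta=\delta(m,N)>0$ and $R=R(m,N,d_\Om)\ge20$ such
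that, if $(\ba,\Om)$ is $(\delta,R_0)$-admissible and $Q=Q^\la_\rho(z_0)$
satisfies
\[
F=0\ \text{ in }RQ,\qquad \cM(|Du|^s)(z_1)\le\la^s\ \text{ for some }z_1\in Q,
\]
then $|Q\cap\{|Du|>N\la\}|\le C_3N^{-m}|Q|$.
\end{prop}

\begin{proof}
By \eqref{scale} we may assume $\la=1$ and $Q=Q_1$. Then
\begin{equation}\label{avg}
\fint_{B_\rho\times(-\tau,\tau)}|Du|^s\le1\qquad\text{for all }\rho,\tau\ge1 .
\end{equation}
Let $T_k(y)=\max\{-k,\min\{y,k\}\}$ and $\Psi(y)=\int_0^yT_1$.

\medskip\noindent\textbf{Case 1: $R_0\ge20$ after scaling.}
If $B_{10}\subset\Om$, put $\mu(t)=\int u(x,t)\psi(x)\,dx$, where
$\psi\in C_c^\infty(B_{10})$ is fixed and has integral one. Otherwise put $\mu=0$.
Let $c_0=\mu(0)$. Poincar\'e's inequality, with \eqref{cork} in the second case,
gives
\begin{equation}\label{poin}
\|u(t)-\mu(t)\|_{L^s(B_{10})}\le C\|Du(t)\|_{L^s(B_{20})} .
\end{equation}
The equation gives $|\mu'|\le C\int_{B_{10}}|Du|^{p-1}dx$ for $|t|<R^2$. So, by
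\eqref{avg}, there is a structural $C_4\ge1$ with
\begin{equation}\label{drift}
|\mu(t)-c_0|\le C_4\max\{1,|t|\}\qquad(|t|<R^2).
\end{equation}

\emph{Truncation in the past.} By \eqref{avg} there is $t_1\in(-R^2,-R^2/2)$ at
which \eqref{poin} holds and $\|Du(t_1)\|_{L^s(B_{20})}\le C$. Put $k_*=2C_4R^2$.
Let $h$ solve the equation on $\Om\times(t_1,\infty)$, with the same $F$, zero
lateral values, and
\[
h(t_1)=c_0+T_{k_*}(u(t_1)-c_0)\ \text{ in }B_{10},\qquad
h(t_1)=u(t_1)\ \text{ elsewhere.}
\]
By \eqref{drift}, $|u-h|\le(|u-\mu|-k_*/2)_+\chi_{B_{10}}$ at time $t_1$. This
function has $L^s$ norm at most $C$ and $L^1$ norm at most $Ck_*^{1-s}$. If
$\Phi$ is convex, $\Phi(0)=\Phi'(0)=0$, and $\Phi'$ is Lipschitz and piecewise
$C^1$, then
\[
\frac{d}{dt}\int\Phi(u-h)\,dx=-\int\Phi''(u-h)\cD(Du,Dh)\,dx\le0 .
\]
Let $\Phi$ increase to $|\cdot|^s$, and also take $\Phi=\Psi$. We obtain
\begin{gather}
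\sup_{t>t_1}\|u(t)-h(t)\|_{L^s}\le C,\label{Ls}\\
|Q_1\cap\{|u-h|\ge1\}|+\int_{Q_1\cap\{|u-h|<1\}}\cD(Du,Dh)\le Ck_*^{1-s}.
\label{close}
\end{gather}

\emph{A structural bound for $h$.} Set $h=c_0$ for $t<t_1$. For $k\ge0$, the
functions $(\pm(h-c_0)-k)_+$ are in $DG(B_{10}\times(t_1,64))$. For $k\ge k_*$
they vanish at $t_1$, and so they are in $DG(B_{10}\times(-\infty,64))$. By Lemma
\ref{DG}(b), $h$ is bounded on $B_9\times(-\infty,64)$.

Let $\alpha=(2-p)_+<1$ and
\[
k_i=2^i,\qquad\rho_i=k_i^{-1/(2n+2p)},\qquad\theta_i=k_i^{2-p}\rho_i^p .
\]
Take a large structural $i_0$ with $\sum_{i>i_0}\rho_i\le1$. For $i\ge i_0$ put
\[
r_i=8+\sum_{i_0<l\le i}\rho_l,\qquad
\tau_i=64+\sum_{i_0<l\le i}\theta_l\le65k_i^\alpha,\qquad
P_i=B_{r_i}\times(-\tau_i,64).
\]
We claim that for $i>i_0$,
\begin{equation}\label{step}
|h-c_0|\le k_i\ \text{ on }P_i\quad\Longrightarrow\quad
|h-c_0|\le k_{i-1}\ \text{ on }P_{i-1}.
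\end{equation}
Let $\zeta=(\pm(h-c_0)-k_i/4)_+$. If $k_i/4\ge k_*$, then $\zeta\in DG(P_i)$.
Otherwise $\tau_i\le65(8C_4R^2)^\alpha<R^2/2$, provided $R$ exceeds a structural
constant. Then $P_i$ lies above $t_1$, and again $\zeta\in DG(P_i)$.

As $\alpha<1$, we may assume $C_4\tau_i\le k_i/8$. By \eqref{drift}, at points of
$P_i\cap\{\zeta>0\}$ we then have $t>t_1$ and $|h-\mu|>k_i/8$. Hence
\eqref{avg}, \eqref{poin} and \eqref{Ls} give
$|P_i\cap\{\zeta>0\}|\le C\tau_ik_i^{-s}$. For $(y,t)\in P_{i-1}$, the cylinder
$P=B_{\rho_i}(y)\times(t-\theta_i,t)$ is contained in $P_i$, and
\[
\frac{|P\cap\{\zeta>0\}|}{|P|}\le Ck_i^{\alpha-s+p-2+1/2}\le Ck_i^{-1/2},
\]
because $s>1+(p-2)_+$. If $i_0$ is large, Lemma \ref{DG}(a) with $M=k_i$ gives
$\zeta\le k_i/4$ on $P_{i-1}$. This proves \eqref{step}. Its hypothesis holds for
all large $i$, since $h$ is bounded. Descending to $i_0$, we get
$|h-c_0|\le2^{i_0}$ on $Q_8$.

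Now apply Lemma \ref{comp} to $h-c_0$, with $M=2^{i_0}$ and with $N/K$ in place of
$N$. Together with \eqref{K} and \eqref{close}, it gives
\[
|Q_1\cap\{|Du|>N\}|\le C_2K^mN^{-m}+Ck_*^{1-s}.
\]
For large $R$ the last term is at most $N^{-m}$.

\medskip\noindent\textbf{Case 2: $R_0<20$ after scaling.}
Here $\diam\Om\le20d_\Om$, and we allow $C$ to depend on $d_\Om$. We may assume
that $\Om$ meets $B_1$ and that $R>20d_\Om+1$. Then $F=0$ for $|t|<R^2$. For such
$t$, the function $y(t)=\int\Psi(u)\,dx$ satisfies
$y'\le-\Lambda^{-1}\|DT_1u\|_{L^p}^p$. Since $\Psi(u)\le|u||T_1u|$, the
inequalities of H\"older and Poincar\'e give
\[
y\le C\|Du\|_{L^s}\min\big\{1,\|DT_1u\|_{L^p}^{1/s'}\big\}.
\]
By \eqref{avg}, $y\le C$ at some time in $(-R^2,-R^2/2)$. Therefore
$\int_{-R^2/2}^{1}\|DT_1u\|_{L^p}^p\,dt\le C$. So there is $t_2\in(-R^2/2,-1)$ at
which $\|Du\|_{L^s}\le C$ and $\|DT_1u\|_{L^p}^p\le CR^{-2}$. Consequently
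\[
|Q_1\cap\{|Du|>1\}|\le\int_{\Om\times(-1,1)}\big(|T_1u|^p+|DT_1u|^p\big)
\le Cy(t_2)\le CR^{-2/(ps')}.
\]
This is at most $N^{-m}$ for large $R$.
\end{proof}

\subsection{The estimate with \texorpdfstring{$A_1$}{A1} weights}

\begin{lem}\label{loc}
Let $\varkappa\ge1$. There are $\delta=\delta(\varkappa)>0$ and
$H=H(\varkappa,d_\Om)\ge1$ such that the following holds for
$(\delta,R_0)$-admissible $(\ba,\Om)$. If $W$ is a bounded weight with
$[W]_{A_1}\le\varkappa$, and $F=0$ on $\{W>\ell\}$ for some $\ell>0$, then
\[
\int|Du|^pW\le2\int_{\{W\le H\ell\}}|Du|^pW .
\]
\end{lem}

\begin{proof}
Take $\gamma$ from (W1) and fix an integer $m>p/\gamma$. Let $N\ge K$ be so large
that $\ep=2C_3N^{-m}<1$. Let $\delta,R$ be given by Proposition \ref{dens}, and put
$H=2\varkappa R^{n+2}/\ep$.

For $\la>0$, the set $E=\{|Du|>N\la\}\cap\{W>H\ell\}$ has finite measure. For
almost every $z\in E$ there is a largest $\rho$ with
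$|E\cap Q^\la_\rho(z)|=\ep|Q^\la_\rho(z)|$, and these radii are bounded. By
Vitali's lemma there are disjoint cylinders $Q^i$ of this form such that the
$5Q^i$ cover almost all of $E$. By maximality, $|E\cap5Q^i|\le\ep|5Q^i|$. The
$A_1$ condition gives
\[
\essinf_{RQ^i}W\ge\varkappa^{-1}\fint_{RQ^i}W
\ge\varkappa^{-1}R^{-n-2}\ep H\ell>\ell .
\]
Hence $F=0$ in $RQ^i$. Since $\ep>C_3N^{-m}$, Proposition \ref{dens} forces
$Q^i\subset\{\cM(|Du|^s)>\la^s\}$. By (W1),
\[
W(E)\le C\ep^\gamma\sum_iW(5Q^i)\le C\ep^\gamma\sum_iW(Q^i)
\le C\ep^\gamma W(\{\cM(|Du|^s)>\la^s\}).
\]
Multiply by $\la^{p-1}$ and integrate. As $\cM$ is bounded on $L^{p/s}(W)$, we get
\[
\int_{\{W>H\ell\}}|Du|^pW\le C(\varkappa)N^{p-m\gamma}\int|Du|^pW .
\]
The last integral is finite. Choose $N$ so that the factor in front of it is at
most $\frac12$.
\end{proof}

\begin{prop}\label{A1prop}
Inequality \eqref{A1} holds for $(\delta,R_0)$-admissible $(\ba,\Om)$. Here
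$\delta$ depends only on a bound for $[w]_{A_1}$, and $C$ depends on that bound
and on $d_\Om$.
\end{prop}

\begin{proof}
By (W1) and monotone convergence we may assume that $w$ is bounded. With $\kappa$
from (W1), the weights
\[
W_\ell=\min\{w/\ell,1\}^{1+\kappa},\qquad\ell>0,
\]
have a common $A_1$ bound $\varkappa$. Take $\delta,H$ from Lemma \ref{loc}, and
let $0<\theta<1/H$. Let $u_\ell$ be the solution with datum
$F\chi_{\{w\le\theta\ell\}}$. This datum vanishes on
$\{W_\ell>\theta^{1+\kappa}\}$, so Lemma \ref{loc} gives
\begin{equation}\label{ul}
\int_{\{w>\ell\}}|Du_\ell|^p\le\int|Du_\ell|^pW_\ell
\le2\int_{\{w\le H\theta\ell\}}|Du_\ell|^pW_\ell .
\end{equation}
Testing the difference of the two equations with $u-u_\ell$ gives
\[
\int\cD(Du,Du_\ell)\le\int_{\{w>\theta\ell\}}|F|^{p-1}(|Du|+|Du_\ell|).
\]
By \eqref{K}, $|Du_\ell|\le K|Du|+K\cD(Du,Du_\ell)^{1/p}$. With Young's
inequality, this yields
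\[
\int\cD(Du,Du_\ell)\le C\int_{\{w>\theta\ell\}}f,\qquad f=|F|^p+|F|^{p-1}|Du| .
\]
Now use \eqref{K} on both sides of \eqref{ul} to return to $u$:
\[
\int_{\{w>\ell\}}|Du|^p
\le C\int_{\{w\le H\theta\ell\}}|Du|^p\Big(\frac w\ell\Big)^{1+\kappa}
+C\int_{\{w>\theta\ell\}}f .
\]
Here $C$ is structural. Integration over $\ell\in(0,\infty)$ gives
\[
\int|Du|^pw\le\frac C\kappa(H\theta)^\kappa\int|Du|^pw
+\frac C\theta\int\big(|F|^p+|F|^{p-1}|Du|\big)w .
\]
Choose $\theta$ small, apply Young's inequality to the last term, and absorb.
\end{proof}

\subsection{Above the natural exponent}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $A\ge\|\cM\|_{Y\to Y}$ and $0<\|g\|_Y\le1$. The function
$w=\sum_{i\ge0}(2A)^{-i}\cM^i|g|$ satisfies $|g|\le w$, $\|w\|_Y\le2$ and
$[w]_{A_1}\le2A$. By Proposition \ref{A1prop},
\[
\int|Du|^p|g|\le C\int|F|^pw\le2C\big\||F|^p\big\|_X .
\]
For mixed norms take $Y=L^{(q_1/p)'}_t(L_x^{(q_2/p)'})$. The maximal operator in
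$x$ is bounded on $Y$ by the scalar maximal theorem. The one in $t$ is bounded by
the vector-valued maximal theorem of Fefferman and Stein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $q>p$]
Choose $1<a_0<q/p<a_1$ with $w\in A_{a_0}$, and put
$Y_i=L^{a_i'}(w^{1-a_i'})$. For $\tau>0$, equip $Y=Y_0\cap Y_1$ with the norm
$\max\{\|g\|_{Y_0},\tau^{-1}\|g\|_{Y_1}\}$. By (W2), $\cM$ is bounded on $Y$
uniformly in $\tau$. By the duality between sums and intersections, $\|f\|_X$ is
the $K$-functional $\mathcal K(\tau,f)$ of the couple $(L^{a_0}(w),L^{a_1}(w))$.
Theorem \ref{lattice} thus gives
\[
\mathcal K(\tau,|Du|^p)\le C\mathcal K(\tau,|F|^p)\qquad\text{for all }\tau>0 .
\]
If $p/q=(1-\theta)/a_0+\theta/a_1$, then
$(L^{a_0}(w),L^{a_1}(w))_{\theta,r/p}=L^{q/p,r/p}_w$ for all $0<r\le\infty$
\cite[Theorem 5.3.1]{BL}. This proves \eqref{est}.
\end{proof}

\subsection{The borderline}

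We truncate the solution in such a way that the result solves an equation of the
same type.

\begin{lem}\label{trunc}
Let $u$ be the solution with datum $F$, and put
$\sigma=\ba(Du,x,t)+|F|^{p-2}F$. For each $\la>0$ there are an open set
\[
O\subset\{\cM(Du)>\la\}\cup\{\cM\sigma>\la^{p-1}\}
\]
and a datum $\hat F$ with solution $\hat u$ such that $(D\hat u,\hat F)=(Du,F)$
almost everywhere outside $O$, and $|D\hat u|+|\hat F|\le C(d_\Om)\la$ almost
everywhere.
\end{lem}

\begin{proof}
By scaling, let $\la=1$. Let $O$ be the union of all $Q_\rho(z)$ on which the mean
of $|Du|$ or of $|\sigma|$ exceeds $1$. These cylinders have bounded radii. The
set $O$ has finite measure and lies in a half-space $\{t>T_0\}$. Outside $O$ we
have $|Du|,|\sigma|\le1$ almost everywhere.

Take a parabolic Whitney covering $Q^i=B^i\times I^i$ of $O$, in which the radius
$\rho_i$ is $1/100$ of the parabolic distance from the centre to the complement of
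$O$. The cylinders $10Q^i$ have bounded overlap. If $Q^j$ meets $Q^i$, then
$\rho_j\le2\rho_i$ and $Q^j\subset5Q^i$. Let $0\le\phi_i\in C_c^\infty(Q^i)$ be a
partition of unity on $O$ with $\int\phi_i\ge c|Q^i|$ and
$\rho_i|D\phi_i|+\rho_i^2|\partial_t\phi_i|\le C$. Since $101Q^i\not\subset O$, the
means of $|Du|$ and $|\sigma|$ on $10Q^i$ are bounded.

Call $i$ \emph{interior} if $B^i\subset\Om$. Put $u_i=\fint_{Q^i}u$ for interior
$i$, and $u_i=0$ otherwise. Then
\begin{equation}\label{wh}
\fint_{5Q^i}|u-u_i|\le C\rho_i .
\end{equation}
If $5B^i\subset\Om$, this is the parabolic Poincar\'e inequality for
$u_t=\di\sigma$. Otherwise \eqref{cork} and the spatial Poincar\'e inequality give
$\fint_{10Q^i}|u|\le C\rho_i$, which implies \eqref{wh}. In particular
$|u_i-u_j|\le C\rho_i$ for intersecting cylinders.

The series $\tilde u=u-\sum_i\phi_i(u-u_i)$ converges in
$L^1_{\rm loc}(\R;W^{1,1}_0(\Om))$. Outside $O$ we have $D\tilde u=Du$. On $O$ we
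have $\tilde u=\sum\phi_iu_i$. Hence $|D\tilde u|\le C$. Put
\[
f_i=(u-u_i)\partial_t\phi_i-\ip{\sigma}{D\phi_i},\qquad
f=\sum_if_i=-\sum_iu_i\partial_t\phi_i\quad\text{on }O .
\]
Then $\|f_i\|_{L^1}\le C|Q^i|/\rho_i$, and $|f|\le C/\rho_i$ on $Q^i$. By the
equation, $\int f_i=0$ for interior $i$. For $\varphi\in C_c^\infty(\Om\times\R)$,
testing the equation with $\varphi$ and with each $\phi_i\varphi$ gives
\begin{equation}\label{tilde}
\int\tilde u\varphi_t
=\int_{\R^{n+1}\setminus O}\ip{\sigma}{D\varphi}+\sum_i\int f_i\varphi .
\end{equation}

We replace the $f_i$ by bounded functions. Write $(g)_j=\int g\phi_j/\int\phi_j$,
and set
\[
g_i=\phi_i\big(f-(f)_i\big)+\sum_j(f_i)_j\,\phi_j .
\]
Then $g_i$ is supported in $5Q^i$, $|g_i|\le C/\rho_i$ and $\int g_i=\int f_i$. We
have
\[
\int f_i\varphi=\sum_j\int f_i\phi_j\big(\varphi-(\varphi)_j\big)
+\sum_j(f_i)_j\int\phi_j\varphi .
\]
Since $|\varphi-(\varphi)_j|\le C(\varphi,O)\rho_j$ on $Q^j$ and
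$\sum|Q^i|<\infty$, the first sum converges absolutely as a double series in
$i,j$. Summing it over $i$ first gives $\sum_j\int\phi_j(f-(f)_j)\varphi$. So we may
replace $f_i$ by $g_i$ in \eqref{tilde}.

Choose $\psi_i\in C_c^\infty(\R^n)$ with integral one and
$|\psi_i|+\rho_i|D\psi_i|\le C\rho_i^{-n}$. We take it supported in $B^i$ for
interior $i$, and in $2B^i\setminus\Om$ otherwise; the latter is possible by
\eqref{cork}. Put $m_i(t)=\int g_i(y,t)\,dy$. The function $g_i-\psi_im_i$ has zero
spatial mean and is bounded by $C/\rho_i$. Bogovski\u\i's formula in the ball
$5B^i$ has a kernel bounded by $C|x-y|^{1-n}$. It yields a field $Y_i$, vanishing
outside $5Q^i$, with
\[
g_i-\psi_im_i=-\di Y_i,\qquad|Y_i|\le C .
\]
For interior $i$ put $\alpha_i=\psi_i\int_{-\infty}^tm_i$. This function is
supported in $B^i\times\R$, vanishes outside $5Q^i$ because $\int g_i=0$, and has
$|D\alpha_i|\le C$. For the other $i$ put $\alpha_i=0$. In both cases
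$g_i=\partial_t\alpha_i-\di Y_i$ in $\Om\times\R$. Therefore
\[
\hat u=\tilde u+\sum_i\alpha_i,\qquad
\hat\sigma=\sigma\chi_{\R^{n+1}\setminus O}+\sum_iY_i
\]
satisfy $\hat u_t=\di\hat\sigma$ in $\Om\times\R$ and
$|D\hat u|+|\hat\sigma|\le C$.

Define $\hat F$ on $\Om\times\R$ by
$|\hat F|^{p-2}\hat F=\hat\sigma-\ba(D\hat u,x,t)$. It is a datum, since
$|O|<\infty$. For almost every $t$, the function $\hat u(t)$ is uniformly Lipschitz
and, by \eqref{cork}, vanishes on $\R^n\setminus\Om$. So $\hat u$ is bounded and lies
in $L^p(\R;W^{1,p}_0(\Om))$. The equation then gives $\hat u\in C(\R;L^2(\Om))$. As
$\hat u$ vanishes for very negative $t$, it is the solution with datum $\hat F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $q\le p$]
Let $w\in A_1$, and assume first that $w$ is bounded. The operator
$\mathcal Sg=\cM(gw)/w$ is bounded on $L^2(w)$ by (W2). H\"older's inequality gives
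$(\mathcal Sg)^b\le[w]_{A_1}^{b-1}\mathcal S(|g|^b)$ for $b\ge1$. So $\mathcal S$ is
bounded on $L^{2b}(w)$ uniformly in $b\ge1$. Equivalently, $\cM$ is bounded on
$L^{a'}(w^{1-a'})$ uniformly in $1<a\le2$. By Theorem \ref{lattice}, a single choice
of $\delta$ and $C$ gives the $L^{q_1}(w)$ estimate for all data and all
$q_1\in(p,2p]$.

Let $0<\beta\le(p-s)/2$, $q_1=p+2\beta$ and $G=|Du|+|F|$. The constants below are
independent of $\beta$. Let $\hat u,\hat F,O$ be as in Lemma \ref{trunc}. Then
\[
\min\{|Du|,\la\}\le|D\hat u|+\la\chi_O,\qquad
|\hat F|\le C\min\{|F|,\la\}+C\la\chi_O .
\]
With $s_0=\max\{1,p-1\}<s$ and a small $c>0$, we have
$O\subset\{\cM(G^{s_0}\chi_{\{G>c\la\}})>(c\la)^{s_0}\}$. We bound $w(O)$ by the
maximal inequality in $L^{s/s_0}(w)$, and apply the $L^{q_1}(w)$ estimate to
$\hat u$. This gives
\begin{equation}\label{level}
\int\min\Big\{\frac G\la,1\Big\}^{q_1}w
\le C\int\min\Big\{\frac{|F|}\la,1\Big\}^{q_1}w
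+C\int_{\{G>c\la\}}\Big(\frac G\la\Big)^sw .
\end{equation}

For $\tau>0$ let $\Phi(y)=y^p\min\{y/\tau,\tau/y\}^\beta$. Then
$\Phi(y)/y^{p-\beta}$ is nondecreasing and $\Phi(y)/y^{p+\beta}$ is nonincreasing.
Hence
\[
\frac{\Phi(y)}{3\beta}
\le\int_0^\infty\min\Big\{\frac y\la,1\Big\}^{q_1}\Phi(\la)\frac{d\la}\la
\le\frac{2\Phi(y)}\beta,\qquad
\int_0^{y/c}\Big(\frac y\la\Big)^s\Phi(\la)\frac{d\la}\la\le C\Phi(y).
\]
Integrating \eqref{level} against $\beta\Phi(\la)\,d\la/\la$, we find
\[
\int\Phi(G)w\le C\int\Phi(|F|)w+C\beta\int\Phi(G)w .
\]
These integrals are finite, since $\Phi(y)\le y^p$. Fix $\beta$ so small that the
last term can be absorbed. By monotone convergence, the resulting inequality also
holds for unbounded $w\in A_1$. Take $\tau=2^k$ with $k\in\mathbb Z$. For
$|q-p|<\beta$ we obtain
\[
2^{kq}w(\{|Du|>2^k\})
\le C\sum_{j\in\mathbb Z}2^{-(\beta-|q-p|)|j-k|}\,2^{jq}w(\{|F|>2^j\}).
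\]
Convolution with an exponentially decaying sequence is bounded on
$\ell^{r/q}(\mathbb Z)$ for every $0<r\le\infty$. This proves \eqref{est}.
\end{proof}

\section{Sharpness of the main results}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
For $\gamma>0$ let $\phi(X)=(\gamma X)^{p-1}$ if $X\ge0$, and
$\phi(X)=-(|X|/\gamma)^{p-1}$ if $X<0$. Writing $\xi=(\xi_1,\xi')$, put
\[
\ba(\xi)=\big(\phi(\xi_1),|\xi'|^{p-2}\xi'\big).
\]
This field satisfies \eqref{a1} and \eqref{a2}, and is positively homogeneous. The
expression
\[
\frac{1+\gamma}{2+\gamma}\cdot\frac{1+(2\gamma)^{p-1}}{2^{p-1}+(2\gamma)^{p-1}}
\]
tends to $2^{-p}$ as $\gamma\to0$ and to $1$ as $\gamma\to\infty$. Choose $\gamma$
so that it equals $2^{-q}$.

We build probability measures in the $(X,Y)$ plane by horizontal and vertical
splittings which preserve the barycentre. First split the origin evenly into the
four points $(\pm1,\pm1)$. Let $E_k=(2^k,-2^{k(p-1)})$. Split $E_k$ horizontally into
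the points with $X=-\gamma2^k$ and $X=2^{k+1}$. The first of these lies on the graph
of $\phi$. Split the second vertically into a point of the graph and $E_{k+1}$. By
the choice of $\gamma$, the fraction of mass passing from $E_k$ to $E_{k+1}$ is
$2^{-q}$. After $j$ rounds we obtain a measure $\nu_j$ with
\[
\int|X|^q\,d\nu_j\ge cj,\qquad\int|Y-\phi(X)|^{q/(p-1)}\,d\nu_j\le C .
\]
Indeed, each round leaves mass $c2^{-qk}$ on the graph at $|X|\ge c2^k$, and only
$E_j$ and three of the initial points can lie off the graph.

Identify $(X,Y)$ with the $2\times n$ matrix $Xe_1\otimes e_1+Ye_2\otimes e_2$. Then
$\nu_j$ is a laminate of finite order with barycentre zero. Fix a ball
$B\Subset\Om$. By \cite[Lemma 3.2]{MS}, such a laminate is the weak limit of the
distributions on $B$ of the gradients of maps $(U,\psi):B\to\R^2$ which are uniformly
Lipschitz, vanish on $\partial B$ and tend uniformly to zero. Extend these maps by
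zero. The field $\Sigma=(D_2\psi,-D_1\psi,0,\dots,0)$ is divergence free. Hence
$u=tU(x)$ solves \eqref{P} with
\[
|F|^{p-2}F=t^{p-1}\big(\Sigma-\ba(DU)\big)+e_1\int_{-\infty}^{x_1}U(y,x')\,dy .
\]
The last term tends uniformly to zero. In the limit, $\int_{\Om_T}|Du|^q\ge cj$ and
$\int_{\Om_T}|F|^q\le C$. Since $j$ is arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Assume $0\in\Om$. Let $S=\{x_1\le0,\ t=T\}$ if $p>2$, and $S=\{x=0,\ t\ge T/2\}$ if
$p<2$. Put $w=\dist(\cdot,S)^{-1/2}$, with respect to the metric
$\max\{|x-y|,|t-t'|^{1/2}\}$. On a cylinder $Q_\rho(z)$ at distance at least $\rho$
from $S$, the weight is comparable to a constant. On any other $Q_\rho(z)$ we have
$w\ge c\rho^{-1/2}$ and $\fint w\le C\rho^{-1/2}$, because $w\le|t-T|^{-1/4}$,
respectively $w\le|x|^{-1/2}$. So $w$ satisfies the $A_1$ condition on the standard
cylinders.

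In each case we rescale a profile $U$. For $\la>1$, $\tau=\la^{2-p}\rho^2$ and small
$\ell=\max\{\rho,\sqrt\tau\}$, set
\[
u(x,t)=\la\rho\,U\big(x/\rho,\ t_1+(t-t_0)/\tau\big).
\]

\noindent\textbf{Case 1: $p>2$.} Take $t_0=T$. Let $\mathcal B$ be a Barenblatt
solution \cite{DiB} which is supported in $B_1$ for $t\le1$. Its support is a ball
whose radius tends to infinity. Choose $t_1>1$ such that this radius equals $3$ at
time $t_1$. Let $\chi(t)\ge0$ be smooth, zero for $t\le\frac12$ and one for $t\ge1$.
For $t\le t_1$ put
\[
U=\chi(t)\big(\mathcal B(x-2e_1,t)-\mathcal B(x-9e_1,t)\big).
\]
The two terms have disjoint supports, and their difference has zero integral along
lines parallel to $e_1$. Hence $U_t-\di(|DU|^{p-2}DU)$ is the divergence of a
bounded field with compact support in $\{x_1\ge1\}$. On the other hand, $DU\ne0$ on a
subset of $\{x_1<0,\ t<t_1\}$ of positive measure.

\medskip\noindent\textbf{Case 2: $p<2$.} Take $t_0=T/2$. Let $\phi=D_1\psi$ with
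$0\ne\psi\in C_c^\infty(B_1)$. For $t\le0$ put $U=(1+t)_+\phi(x)$. This solves the
equation with a bounded datum supported in $B_1\times[-1,0]$. For $t>0$, continue $U$
as the solution in $\Om/\rho$ with zero datum. The energy estimate bounds
$\|DU\|_{L^p}$ independently of $\rho$, so
$|\int(U(t)-\phi)\phi\,dx|\le Ct^{1/p}$. Since
$\int U\phi\,dx=-\int\psi D_1U\,dx$, there is $t_1>0$, independent of $\rho$, such that
$\int_{B_1}|DU|\,dx\ge c$ for $0<t<2t_1$.

\medskip
In both cases, the datum $F$ of $u$ is supported at distance at least $c\ell$ from
$S$. The region where we bounded the gradient from below lies within distance
$C\min\{\rho,\sqrt\tau\}=C\ell\la^{-|p-2|/2}$ of $S$. Therefore
\[
\int_{\Om_T}|F|^qw\le C\Xi,\qquad
\int_{\Om_T}|Du|^qw\ge c\la^{|p-2|/4}\,\Xi,\qquad
\Xi=\la^q\rho^n\tau\ell^{-1/2}=\la^{b}\ell^{\,n+3/2}.
\]
Here $b=q+2-p$ if $p>2$, and $b=q-n(2-p)/2$ if $p<2$. Letting $\la\to\infty$ with
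$\ell$ fixed disproves \eqref{est}. If $p>\frac{2n}{n+2}$, then $b>0$, so we can let
$\la\to\infty$ and $\ell\to0$ with $\Xi=1$. This disproves \eqref{oldw}.
\end{proof}

\end{document}
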